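\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{A Short Proof of the Chain Criterion for (Universal) Computability}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Equational logic and rewriting}
\keywords{Higher-order term rewriting, static dependency pairs, computability}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Cmp}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\SDP}{\operatorname{SDP}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\supt}{\trianglerighteq}
\newcommand{\psupt}{\vartriangleright}
\newcommand{\acc}{\trianglerighteq_{\mathrm{acc}}}
\newcommand{\jump}{\rightsquigarrow}

\begin{document}

\maketitle

\begin{abstract}
  Static dependency pairs reduce the termination and the universal computability of
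  logically constrained simply-typed term rewriting systems to the absence of infinite chains.
  We give a short, self-contained proof of this criterion of Guo, Hagens, Kop and Vale,
  in its full form with hidden symbols.
  The proof follows an uncomputable term one step at a time,
  and recognizes the dependency pairs only afterward.
  It uses nothing about the computability predicate beyond its defining equation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Logically constrained simply-typed term rewriting systems (LCSTRSs) \cite{GK24}
model programs that pass functions as arguments and compute with built-in data such as integers.
Their termination can be analyzed with dependency pairs \cite{AG00},
which record the calls that a rewrite rule may cause.
The \emph{static} higher-order variant of this method \cite{Bla06,KS07,KISB09,FK19}
disregards calls through variables, and owes its soundness to Tait's computability \cite{Tai67}.

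Guo, Hagens, Kop and Vale \cite{GHKV24} defined static dependency pairs for LCSTRSs
and showed that they support open-world analysis.
Their main theorem, which we call the \emph{chain criterion}, concerns a library of rewrite rules
that is accessible function passing.
If no client can drive the library's dependency pairs into an infinite computable chain
that starts at a visible symbol, then the visible terms of the library are computable for every client.
The same argument yields a criterion for termination.
Their framework rests on these two results,
and has since been adapted to innermost rewriting \cite{FGK25}.

The proof in \cite{GHKV24} follows the pattern of Kusakari et al.\ \cite{KS07,KISB09}.
It first shows that undefined symbols are computable.
It then analyzes all the reducts of an uncomputable call in order to extract a dependency pair,
iterates this extraction, and finds a starting point by another minimality argument.
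The basic properties of computability are imported from Fuhs and Kop \cite{FK19}.
For other formalisms, Blanqui \cite{Bla06} and Blanqui, Genestier and Hermant \cite{BGH19}
argue by well-founded induction on calls instead.

Much of this preparation can be avoided.
An uncomputable call with computable arguments always has an uncomputable \emph{one-step} reduct,
and this fact needs no induction.
It lets us move from call to call forever without asking whether the symbols we meet are defined.
Since arguments terminate, every call on the way is eventually rewritten by a rule.
So the symbols were defined after all, and we have traced a chain.

\subparagraph*{Contributions.}
We collect the definitions in \cref{sec:prelim} and state the criterion in \cref{sec:sdp}.
The paper then provides the following:
\begin{itemize}
\item In \cref{sec:walks} we introduce \emph{walks},
  from which the criteria for public computability, universal computability and termination all follow.
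  The complete proof (\cref{app:walk,app:criteria}) consists of
  two short lemmas and the construction of one sequence.
\item In \cref{sec:comparison} we identify the steps of the known proofs that disappear,
  and the ideas that we inherit from them.
\end{itemize}
The criterion presupposes the computability predicate of \cite{FK19}.
So that no work is left to a citation, \cref{app:exists} also constructs this predicate.
The only external result used there is the Knaster--Tarski theorem.

\section{Preliminaries}\label{sec:prelim}

All the notions in this section and the next are those of \cite{GHKV24},
which builds on \cite{GK24,FK19}.

\subsection{Logically Constrained STRSs}

\subparagraph*{Terms.}
Types are built from \emph{sorts} (base types) with \(\to\).
Terms are built by well-typed application from typed function symbols and variables,
with infinitely many variables of each type.
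Each term has a unique form \(h\ s_1 \cdots s_n\), abbreviated \(h\ \vec{s}\),
where the \emph{head} \(h\) is a function symbol or a variable and the \(s_i\) are the \emph{arguments}.
The \emph{proper subterms} of a term are its arguments and their proper subterms.
We write \(s \psupt t\) if \(t\) is a proper subterm of \(s\),
and \(s \supt t\) if \(s \psupt t\) or \(s = t\).
A sequence \(\vec{x}\) of distinct fresh variables \emph{saturates} \(t\)
if \(t\ \vec{x}\) has a base type.

\subparagraph*{Constrained Rewriting.}
Some sorts, including \(\mathsf{bool}\), are \emph{theory sorts}.
Some function symbols are \emph{theory symbols}; their argument and result types are theory sorts.
A \emph{theory term} contains no other function symbols,
and a ground theory term \(t\) has an interpretation \(\sem{t}\).
\emph{Values} are the theory symbols of base type;
they correspond bijectively to the elements that interpret their sort.
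A \emph{constraint} is a theory term of type \(\mathsf{bool}\) whose variables have theory sorts.

A \emph{rule} \(\ell \to r\ [\varphi]\) consists of two terms of the same type and a constraint.
The term \(\ell\) is headed by a function symbol, which the rule \emph{defines}.
It contains a non-theory symbol, and none of its variables is applied to an argument.
The variables in
\[
  L = \Var(\varphi) \cup (\Var(r) \setminus \Var(\ell))
\]
must have theory sorts.
A substitution \(\sigma\) \emph{respects} the rule if it maps \(L\) to values and
\(\sem{\varphi\sigma} = 1\).

An LCSTRS \(\R\) is a set of rules together with its signature and theory.
A step \(s \to_\R t\) replaces one occurrence of a redex in \(s\).
The redex is either \(\ell\sigma\), for a rule of \(\R\) respected by \(\sigma\), and becomes \(r\sigma\);
or it is a theory symbol applied to one or more values, has a base type,
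and becomes the value with the same interpretation (a \emph{calculation}).
A step from \(h\ s_1 \cdots s_n\) is \emph{internal} if it takes place within some \(s_i\).
Otherwise the redex is a prefix \(h\ s_1 \cdots s_p\), and we speak of a \emph{head step}.
Values admit no steps, and terms headed by a variable admit only internal ones.

\subsection{Accessibility and Computability}

\subparagraph*{Accessibility.}
A \emph{sort ordering} is a quasi-ordering \(\succsim\) on sorts with a well-founded strict part \(\succ\).
For sorts \(A, B\) and a type \(T = T_1 \to \cdots \to T_n \to B\), let
\begin{align*}
  A \succsim_+ T &\iff A \succsim B \text{ and } A \succ_- T_i \text{ for all } i,\\
  A \succ_- T &\iff A \succ B \text{ and } A \succsim_+ T_i \text{ for all } i.
\end{align*}
For a function symbol \(f : T\), put \(\Acc(f) = \{\, i \mid B \succsim_+ T_i \,\}\).
The relation \(\acc\) is the least quasi-ordering on terms with
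\(f\ s_1 \cdots s_m \acc s_k\) for all \(k \in \Acc(f)\), \(k \le m\).
It is stable under substitution.
A system is \emph{accessible function passing} (AFP) with \(\succsim\) if, in each rule,
every \(x \in \Var(r) \setminus L\) satisfies \(u \acc x\) for some argument \(u\) of \(\ell\).

\subparagraph*{Computability.}
Let \(X\) assign to each sort \(A\) a set \(X_A\) of terms of type \(A\).
By recursion on types, a term \(t : T_1 \to \cdots \to T_n \to B\) is \emph{\(X\)-computable} if
\(t\ \vec{u} \in X_B\) for all \(X\)-computable \(u_1 : T_1, \ldots, u_n : T_n\).
We write \(f\ \vec{s} \Rrightarrow_X s_k\ \vec{u}\) if both sides have a base type,
\(k \in \Acc(f)\), and all the \(u_i\) are \(X\)-computable.
Let \(\Phi(X)_A\) be the set of terms \(t : A\) such that
\begin{description}
\item[(C1)] \(t\) terminates under \({\to_\R} \cup {\Rrightarrow_X}\), and
\item[(C2)] whenever \(t \to_\R^* f\ \vec{s}\), the term \(s_k\) is \(X\)-computable for all \(k \in \Acc(f)\).
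\end{description}

\begin{theorem}[\textnormal{\cite{FK19}; see \cref{app:exists}}]\label{thm:exists}
  For each LCSTRS with a sort ordering, the equation \(\Cmp = \Phi(\Cmp)\) has a solution.
\end{theorem}

For each system and sort ordering we fix an arbitrary solution \(\Cmp\),
and \emph{computable} means \(\Cmp\)-computable.
Two facts are immediate from the definitions.
Computable terms are closed under application.
They are also closed under \(\to_\R\),
because \(\Cmp\) is and because \(t \to_\R t'\) implies \(t\ \vec{u} \to_\R t'\ \vec{u}\).

\section{Static Dependency Pairs and Universal Computability}\label{sec:sdp}

Each defined symbol \(f\) has a marked copy \(f^\sharp\),
with the same argument types and a new result sort.
Marking the head of a term \(t\) gives \(t^\sharp\).

\begin{definition}
  The set \(\SDP(\R)\) of \emph{static dependency pairs} (SDPs) consists of all
  \[
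    (\ell\ \vec{x})^\sharp \Rightarrow (w\ \vec{y})^\sharp\ [\varphi \mid L]
  \]
  where \(\ell \to r\ [\varphi]\) is a rule of \(\R\) with \(L\) as above,
  \(\vec{x}\) saturates \(\ell\),
  \(r\ \vec{x} \supt w\), the head of \(w\) is defined, and \(\vec{y}\) saturates \(w\).
  The names of the fresh variables are immaterial.

  A \emph{\((\mathcal{P}, \R)\)-chain} is a sequence of SDPs
  \(s_i^\sharp \Rightarrow t_i^\sharp\ [\varphi_i \mid L_i]\) from \(\mathcal{P}\)
  with substitutions \(\sigma_i\) such that
  \(\sigma_i\) maps \(L_i\) to ground theory terms, \(\sem{\varphi_i\sigma_i} = 1\), and
  \(t_i^\sharp\sigma_i \to_\R^* s_{i+1}^\sharp\sigma_{i+1}\) for consecutive members.
  It is \emph{computable} if \(u\sigma_i\) is computable whenever \(t_i \psupt u\).
\end{definition}

Open-world analysis considers a system together with its possible clients:

\begin{definition}
  An \emph{extension} of \(\R_0\) is an LCSTRS \(\R_1\) that defines no symbol of \(\R_0\)
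  and agrees with \(\R_0\) on the interpretation of shared theory symbols.
  Suppose that some symbols of \(\R_0\) are declared \emph{hidden}.
  A term or an extension is \emph{public} if no hidden symbol occurs in it or in its rules, respectively.
  A chain is \emph{public} if its first left-hand side is headed by \(f^\sharp\) with \(f\) not hidden.

  A system \(\R_0\) with sort ordering \(\succsim\) is \emph{publicly computable} if
  its public terms are computable in \(\R_0 \cup \R_1\),
  for every public extension \(\R_1\) and every sort ordering \(\succsim'\) of \(\R_0 \cup \R_1\)
  that coincides with \(\succsim\) on the sorts of \(\R_0\).
  When nothing is hidden, this is called \emph{universal computability}.
\end{definition}

We can now state the chain criterion and its closed-world companion:

\begin{theorem}[\textnormal{\cite[Section~5.1]{GHKV24}}]\label{thm:public}
  Let \(\R_0\) be AFP with \(\succsim\), and fix a set of hidden symbols.
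  Suppose that, for all \(\R_1\) and \(\succsim'\) as above,
  every public computable \((\SDP(\R_0), \R_0 \cup \R_1)\)-chain is finite.
  Then \(\R_0\) is publicly computable.
\end{theorem}

\begin{theorem}[\textnormal{\cite[Section~3]{GHKV24}}]\label{thm:termination}
  If \(\R\) is AFP and every computable \((\SDP(\R), \R)\)-chain is finite, then \(\R\) terminates.
\end{theorem}

Both are direct consequences of \cref{thm:walk} below (see \cref{app:criteria}).

\section{Walks through Critical Terms}\label{sec:walks}

Fix a system \(\R_0\) that is AFP with \(\succsim\), any extension \(\R_1\),
and a sort ordering \(\succsim'\) as above.
Rewriting, written \(\to\), and computability now refer to \(\R_0 \cup \R_1\) with \(\succsim'\).
The sets \(\Acc(f)\) for symbols \(f\) of \(\R_0\) are the same under both orderings.

\begin{definition}\label{def:walk}
  An uncomputable term of base type is \emph{critical} if its arguments are computable.
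  A \emph{jump} is a move
  \[
    (\ell\ \vec{x})\sigma \jump (w\ \vec{y})\sigma
  \]
  where \(\sigma\) respects a rule \(\ell \to r\ [\varphi]\) of \(\R_0\),
  \(\vec{x}\) saturates \(\ell\), \(r\ \vec{x} \supt w\), \(\vec{y}\) saturates \(w\),
  the head of \(w\) is a function symbol,
  and \(u\sigma\) is computable whenever \(w\ \vec{y} \psupt u\).
  A \emph{walk} is a sequence of critical terms, headed by symbols of \(\R_0\),
  in which each term leads to the next by an internal step or a jump.
\end{definition}

A jump does not require the head of \(w\) to be defined.
On an infinite walk, that will be certified by the \emph{next} jump.

\begin{example}\label{ex:walk}
  Take \(\mathsf{f}, \mathsf{g} : \mathsf{int} \to \mathsf{int}\) with the rules
  \(\mathsf{f} \to \mathsf{g}\) and
  \(\mathsf{g}\ n \to 2 * \mathsf{f}\ (n + 1)\ [n \ge 0]\).
  Then
  \[
    \mathsf{f}\ 0 \jump \mathsf{g}\ 0 \jump \mathsf{f}\ (0 + 1) \to \mathsf{f}\ 1
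    \jump \mathsf{g}\ 1 \jump \cdots
  \]
  is a walk.
  Its jumps alternate between instances of the SDPs
  \(\mathsf{f}^\sharp\ x \Rightarrow \mathsf{g}^\sharp\ x\) and
  \(\mathsf{g}^\sharp\ n \Rightarrow \mathsf{f}^\sharp\ (n + 1)\ [n \ge 0 \mid \{n\}]\).
\end{example}

A walk can always be continued, and the jumps of an infinite walk form a chain.
This gives the following result (see \cref{app:walk}):

\begin{theorem}\label{thm:walk}
  If a function symbol \(f\) of \(\R_0\) is uncomputable,
  then there is an infinite computable \((\SDP(\R_0), \R_0 \cup \R_1)\)-chain
  whose first left-hand side is headed by \(f^\sharp\).
\end{theorem}

\section{Comparison and Future Work}\label{sec:comparison}

Our proof is a simplification within the established method of computability, and inherits its main ideas.
Critical terms and the choice of a smallest uncomputable subterm of a right-hand side
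come from Kusakari et al.\ \cite{KS07,KISB09},
and are the analogue of the minimal non-terminating terms of Arts and Giesl \cite{AG00}.
\Cref{lem:tait} is standard \cite{Tai67,FK19}.
Compared with \cite[Appendix~A.3]{GHKV24}, four things are no longer needed:
\begin{itemize}
\item \emph{The lemma on undefined symbols.}
  Constructors, calculation symbols and defined symbols are treated alike
  until the walk is complete.
\item \emph{The analysis of all the reducts of a call.}
  That analysis is made there twice, for undefined and for defined symbols,
  and each time rests on the termination of the arguments.
  \Cref{lem:progress} replaces both by looking one step ahead, without any induction.
\item \emph{The minimality argument that starts the chain.}
  Closure under application reduces the criterion to single symbols.
\item \emph{The imported properties of reducibility candidates.}
  Everything we use is derived below from \(\Cmp = \Phi(\Cmp)\).
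\end{itemize}

Reasoning on one-step reducts is also how Blanqui \cite{Bla06} proceeds.
His proof nests an induction on right-hand sides inside a lexicographic induction on chains and arguments.
It starts from a list of eight properties of computability,
one of which covers terms without defined symbols.
It treats rewriting with \(\lambda\)-abstraction,
but only dependency pairs that preserve types and introduce no variables,
so it does not yield \cref{thm:public}.

One detail differs from \cite{GHKV24} for the sake of correctness:
we choose the subterm \(w\) in \(r\ \vec{x}\) and not in \(r\).
For the first rule of \cref{ex:walk}, a choice in \(r\) would produce
\(\mathsf{f}^\sharp\ x \Rightarrow \mathsf{g}^\sharp\ y\), which is not an SDP of the system.
The same adjustment repairs this small slip in the original proof.

\subparagraph*{Future Work.}
It would be interesting to see whether walks also shorten the soundness proofs
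for innermost rewriting \cite{FGK25} and for systems with binders \cite{FK19}.
The argument's few prerequisites also make it a candidate for mechanization.

\appendix

\section{Proofs of the Results}

\subsection{The Proof of Theorem~\ref{thm:walk}}\label{app:walk}

We work in the setting of \cref{sec:walks} and begin with two lemmas.

\begin{lemma}\label{lem:progress}
  Every critical term rewrites in one step to an uncomputable term.
  If this step is internal, the result is again critical.
\end{lemma}

\begin{proof}
  Let \(s\) have a base type and computable arguments,
  and suppose that its one-step reducts all lie in \(\Cmp\).
  So do its \(\Rrightarrow_\Cmp\)-successors, being applications of computable terms.
  Hence \(s\) inherits (C1) from its successors.
  Condition (C2) holds for \(s\) itself by the assumption on its arguments,
  and is inherited from the one-step reducts for all further reducts.
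  Thus \(s \in \Cmp\), and \(s\) is not critical.
  The second claim holds because reducts of computable arguments are computable.
\end{proof}

In particular, values are computable, as they have neither arguments nor reducts.

\begin{lemma}\label{lem:tait}
  Variables are computable, and computable terms terminate.
  Moreover, if \(s\) is computable and \(s \acc t\), then \(t\) is computable.
\end{lemma}

\begin{proof}
  We prove the first two claims together, by induction on the type \(T_1 \to \cdots \to T_n \to B\).
  If \(s\) is computable and \(\vec{x}\) saturates \(s\),
  then \(s\ \vec{x} \in \Cmp\) by the induction hypothesis, so \(s\) terminates by (C1).
  If a variable \(x\) is uncomputable, then some term \(x\ \vec{u}\) is critical,
  and \cref{lem:progress} yields an infinite sequence of internal steps from it.
  This is impossible, since the \(u_i\) terminate by the induction hypothesis.

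  If \(f\ \vec{s}\) is computable and \(\vec{x}\) saturates it, then \(f\ \vec{s}\ \vec{x} \in \Cmp\),
  so each \(s_k\) with \(k \in \Acc(f)\) is computable by (C2).
  The last claim follows by iteration.
\end{proof}

\begin{proof}[Proof of \cref{thm:walk}]
  Since \(f\) is uncomputable, some term \(f\ \vec{s}\) is critical.
  We start a walk there.

  \emph{The walk can always be continued.}
  Suppose it has reached \(s\), and take \(s \to t\) as in \cref{lem:progress}.
  If this step is internal, move to \(t\).
  Otherwise it is a head step.
  It is not a calculation, because values are computable,
  and it does not use \(\R_1\), which defines no symbol of \(\R_0\).
  Hence
  \[
    s = (\ell\ \vec{x})\sigma \qquad\text{and}\qquad t = (r\ \vec{x})\sigma
  \]
  for a rule \(\ell \to r\ [\varphi]\) of \(\R_0\), variables \(\vec{x}\) saturating \(\ell\),
  and a substitution \(\sigma\) respecting the rule.
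  As \(\R_0\) is AFP, \(\sigma\) maps each variable of \(r\ \vec{x}\) either to a value
  or to a term \(v\) with \(u \acc v\) for an argument \(u\) of \(s\).
  All these terms are computable, by \cref{lem:tait}.

  Let \(w\) be a smallest term such that \(r\ \vec{x} \supt w\) and \(w\sigma\) is uncomputable;
  one exists because \(t\) is uncomputable.
  The proper subterms of \(w\) have computable \(\sigma\)-instances.
  By closure under application, the head of \(w\) is therefore not a variable,
  so it is a symbol of \(\R_0\).
  Let \(\vec{y}\) saturate \(w\), and choose computable values of \(\sigma\) on \(\vec{y}\)
  that make \((w\ \vec{y})\sigma\) uncomputable.
  This term is critical, and \(s \jump (w\ \vec{y})\sigma\) is a jump.

  \emph{The jumps of the resulting infinite walk form a chain.}
  Computable arguments terminate by \cref{lem:tait},
  so each term of the walk reaches the source of a jump after finitely many internal steps.
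  These steps preserve the head.
  Thus there are infinitely many jumps, and every head on the walk is defined in \(\R_0\).
  Each jump therefore gives a member
  \((\ell\ \vec{x})^\sharp \Rightarrow (w\ \vec{y})^\sharp\ [\varphi \mid L]\) of \(\SDP(\R_0)\),
  with a substitution that maps \(L\) to values and satisfies \(\varphi\).
  The internal steps between two jumps remain rewrite steps when the head is marked,
  so these SDPs form a chain.
  It is computable by the last condition on jumps,
  and its first left-hand side is headed by \(f^\sharp\).
\end{proof}

\subsection{The Proofs of Theorems~\ref{thm:public} and~\ref{thm:termination}}\label{app:criteria}

\begin{proof}[Proof of \cref{thm:public}]
  Fix a public extension \(\R_1\) and an ordering \(\succsim'\).
  By the hypothesis and \cref{thm:walk}, every symbol of \(\R_0\) that is not hidden is computable.
  So is every variable, by \cref{lem:tait}.
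  The public terms of \(\R_0\) are built from these by application, and are therefore computable.
\end{proof}

\begin{proof}[Proof of \cref{thm:termination}]
  Apply the same argument with \(\R_0 = \R\), \(\R_1 = \emptyset\) and nothing hidden.
  All terms are computable, so they terminate by \cref{lem:tait}.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:exists}}\label{app:exists}

This subsection only shows that the predicate in the statement of the criterion exists;
\cite{GHKV24} takes this fact from \cite{FK19}.
The construction is the usual one \cite{BJO02,BJR15,FK19}, carried out on arbitrary sets of terms.
It uses the Knaster--Tarski theorem \cite{Tar55}:
a monotone map from a complete lattice to itself has a least fixed point.

\begin{proof}[Proof of \cref{thm:exists}]
  Write \(X \le_A Y\) if \(X_B \subseteq Y_B\) for all sorts \(B \precsim A\),
  with equality when \(B \prec A\).
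  This implies \(X \le_B Y\) for all \(B \precsim A\).
  If \(X \le_A Y\), then for terms of type \(T\):
  \begin{description}
  \item[(\(+\))] if \(A \succsim_+ T\), then \(X\)-computability implies \(Y\)-computability;
  \item[(\(-\))] if \(A \succ_- T\), then \(Y\)-computability implies \(X\)-computability.
  \end{description}
  Both follow by induction on \(T = T_1 \to \cdots \to T_n \to B\).
  For (\(+\)), use (\(-\)) on the \(T_i\) and \(X_B \subseteq Y_B\).
  For (\(-\)), use (\(+\)) on the \(T_i\) and \(X_B = Y_B\).

  We claim that \(X \le_A Y\) implies \(\Phi(X)_A \subseteq \Phi(Y)_A\).
  Condition (C2) transfers from \(X\) to \(Y\) by (\(+\)).
  For (C1), consider a step \(f\ \vec{s} \Rrightarrow_Y s_k\ \vec{u}\) from a term of sort \(B \precsim A\).
  Since \(k \in \Acc(f)\), the result again has a sort \(\precsim A\),
  and the type \(T_i\) of each \(u_i\) satisfies \(B \succ_- T_i\).
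  By (\(-\)) at \(B\), the step is also a \(\Rrightarrow_X\)-step.
  As \(\to_\R\) preserves sorts,
  every \(({\to_\R} \cup {\Rrightarrow_Y})\)-sequence from a term of sort \(A\) is a
  \(({\to_\R} \cup {\Rrightarrow_X})\)-sequence.
  This proves the claim.

  Consequently, \(\Phi(X)_A\) depends only on the \(X_B\) with \(B \precsim A\),
  and is monotone in those with \(B\) equivalent to \(A\).
  We define \(\Cmp\) by well-founded recursion on the equivalence classes \(E\) of \(\succsim\).
  With the components strictly below \(E\) already fixed,
  let \((\Cmp_A)_{A \in E}\) be the least fixed point of the monotone map
  \((X_A)_{A \in E} \mapsto (\Phi(X)_A)_{A \in E}\).
  Then \(\Cmp = \Phi(\Cmp)\).
\end{proof}

\begin{remark}
  In \cite{GHKV24}, \(\Cmp\) is also required to be a set of reducibility candidates:
  its members terminate, it is closed under reduction,
  and it contains a variable-headed term of base type whenever it contains all its one-step reducts.
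  Every solution of \(\Cmp = \Phi(\Cmp)\) has these properties.
  The first two are immediate.
  For the third, such a term has no \(\Rrightarrow_\Cmp\)-step, which gives (C1),
  and all its reducts are variable-headed, which makes (C2) vacuous.
  Our results therefore apply to exactly the predicates considered there.
\end{remark}

\end{document}
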